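\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{{\underline\alpha}}
\newcommand{\ua}{{\overline\alpha}}
\DeclareMathOperator{\diam}{diam}

\title[Dirichlet heat kernels of anisotropic processes]{A short proof of the Dirichlet heat kernel estimates for anisotropic Markov processes}
\author{Claude}
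\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric Markov process in $\Rd$ that jumps only along the coordinate axes, with intensity comparable to $r^{-1}\phi(r)^{-1}$, where $\phi$ has weak scaling of orders $\la,\ua\in(0,2)$. Sharp two-sided estimates for the Dirichlet heat kernel of $X$ in $C^{1,1}$ open sets were given by Kim and Wang. We prove these estimates by a short argument, which also removes their smoothness assumption on $\phi$. No barrier is constructed. The boundary decay comes from following a single half-space harmonic function through dyadic scales.
\end{abstract}

\maketitle

\section{Introduction}

Killing a symmetric Markov process when it leaves an open set $D$ imposes a zero exterior condition on its generator. The transition density $p_D(t,x,y)$ of the killed process is the Dirichlet heat kernel of that operator. For the fractional Laplacian in $C^{1,1}$ open sets, Chen, Kim and Song \cite{CKS10} showed that for bounded times $p_D$ is comparable to the free heat kernel multiplied by one boundary factor for each space variable. The same pattern has since been found for many processes with absolutely continuous jumping measures; see \cite{BGR10,GKK20,CKSV20}.

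\medskip
Processes that jump in one coordinate at a time behave differently. Their Harnack inequality may fail \cite{BC10}, and their free heat kernels are comparable to products of one-dimensional kernels \cite{KKK22,KW22a}. Chen, Hu and Zhao \cite{CHZ25} obtained Dirichlet heat kernel estimates for independent stable coordinates, and showed that the lower bound needs a geometric condition on $D$. Kim and Wang \cite{KW22b} treated general scaling functions and variable coefficients. The purpose of this article is to give a simpler proof of their main results.

\medskip
Let $0<\la\le\ua<2$, and let $\phi$ be a continuous increasing function on $[0,\infty)$ such that, for some $0<\underline c\le1\le\overline C$,
\[
{\bf(WS)}:\qquad \underline c\,(s/r)^{\la}\le \phi(s)/\phi(r)\le\overline C\,(s/r)^{\ua}\qquad\text{for }0<r\le s.
\]
Put $\nu(s):=(|s|\phi(|s|))^{-1}$ for $s\neq0$. We write $Z$ for the L\'evy process in $\Rd$ whose coordinates are independent symmetric pure jump processes with L\'evy density $\nu$. Let $\kappa$ be a symmetric measurable function on $\Rd\times\Rd$ with $\kappa_0^{-1}\le\kappa\le\kappa_0$. We assume that, for some $\kappa_1>0$ and $\eta\in(\ua/2,1]$,
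\[
{\bf(K_\eta)}:\qquad |\kappa(x,x+h)-\kappa(x,x)|\le\kappa_1|h|^\eta\qquad\text{for }x\in\Rd,\ |h|\le1.
\]
With $e_1,\dots,e_d$ the standard basis, set $J(x,x+se_i):=\kappa(x,x+se_i)\nu(s)$ and
\[
\cE(f,g):=\frac12\sum_{i=1}^d\int_\Rd\int_\R\big(f(x+se_i)-f(x)\big)\big(g(x+se_i)-g(x)\big)J(x,x+se_i)\,ds\,dx
\]
on $\cF:=\{f\in L^2(\Rd):\cE(f,f)<\infty\}$. Omitting the factor $\frac12$, as \cite{KW22b} does, only doubles $\kappa$. By \cite[Theorem 1.1]{KW22a}, $(\cE,\cF)$ is associated with a conservative Feller process $X$, which has a jointly continuous transition density satisfying
\begin{equation}\label{e:hk}
p(t,x,y)\asymp\prod_{i=1}^d\Big(\frac1{\phi^{-1}(t)}\wedge t\nu(x^i-y^i)\Big),\qquad t>0,\ x,y\in\Rd .
\end{equation}
For an open set $U$, let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$, and let $X^U$ be $X$ killed at $\tau_U$.

\medskip
Throughout, $D\ne\Rd$ is a $C^{1,1}$ open set and $\delta_D(x):=\operatorname{dist}(x,D^c)$. As in \cite{KW22b}, the radius $R\in(0,1)$ in its characteristics $(R,\Lambda)$ is taken so small that the interior and exterior ball conditions hold: for each $Q\in\partial D$ there is a unit vector $n$ with
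\begin{equation}\label{e:balls}
B(Q+Rn,R)\subset D\qquad\text{and}\qquad B(Q-Rn,R)\cap D=\emptyset .
\end{equation}
This is the only smoothness property of $D$ that we use. Define
\[
\Psi(t,x):=1\wedge\sqrt{\phi(\delta_D(x))/t}.
\]
All constants may depend on $d,\phi,\kappa_0,\kappa_1,\eta$ and $R$, and only further dependences are displayed.

\begin{theorem}\label{t:upper}
Assume {\bf(WS)} and ${\bf(K_\eta)}$. Then $X^D$ has a jointly continuous transition density $p_D$, and for every $T>0$ there is $C_1=C_1(T)$ such that
\[
p_D(t,x,y)\le C_1\Psi(t,x)\Psi(t,y)\,p(t,x,y)\qquad\text{for }t\in(0,T],\ x,y\in D.
\]
\end{theorem}

The lower bound requires the following condition from \cite{CHZ25,KW22b}, in which $\gamma\in(0,1]$.

\begin{itemize}
\item[${\bf(D_\gamma)}$:] Whenever $x,y\in D$ and $\delta_D(x)\wedge\delta_D(y)\ge r>0$, there is a permutation $(i_1,\dots,i_d)$ of $(1,\dots,d)$ such that the points
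\[
\xi_0:=x,\qquad \xi_j:=\xi_{j-1}+(y^{i_j}-x^{i_j})e_{i_j}\quad(1\le j\le d)
\]
satisfy $B(\xi_j,\gamma r)\subset D$.
\end{itemize}

\begin{theorem}\label{t:lower}
Assume {\bf(WS)}, ${\bf(K_\eta)}$ and ${\bf(D_\gamma)}$.
\begin{enumerate}
\item For every $T>0$ there is $C_2=C_2(T,\gamma)>0$ such that
\begin{equation}\label{e:lower}
p_D(t,x,y)\ge C_2\Psi(t,x)\Psi(t,y)\,p(t,x,y)\qquad\text{for }t\in(0,T],\ x,y\in D.
\end{equation}
\item Let $D$ be bounded, and let $-\lambda^D$ be the largest eigenvalue of the generator of $X^D$. Then $C_3^{-1}\le\lambda^D\le C_3$ for some $C_3=C_3(\gamma,\diam D)$. For every $T>0$,
\[
p_D(t,x,y)\asymp e^{-\lambda^Dt}\sqrt{\phi(\delta_D(x))}\sqrt{\phi(\delta_D(y))}\qquad\text{for }t\ge T,\ x,y\in D,
\]
with constants depending on $T$, $\gamma$ and $\diam D$.
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{KW22b}. There it is also assumed that $\phi\in C^1$ and that $-\nu'(r)/r$ is decreasing, which we do not need. The Green function bounds of \cite{KW22b} are obtained from these theorems by integration in time, and we do not repeat that step.

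\medskip
The main difficulty is the decay rate $\sqrt{\phi(\delta_D)}$. The established method, developed in \cite{KSV12,BGR15,GKK20} and followed in \cite{KW22b}, applies the generator to a barrier $V(\delta_D)$, where $V$ is the renewal function of a one-dimensional process. This needs control of $V'$ and $V''$, a Harnack inequality for $V'$, and estimates of singular integrals in boundary coordinates. The anisotropic setting has a further obstacle. When $\phi$ is not a power, the renewal function of the projection $n\cdot Z$ depends in general on $n$, so one function $V$ does not serve all tangent half-spaces. This dependence does not seem to be accounted for when \cite[Theorem 2.3]{KW22b} is applied in rotated coordinates in the proof of \cite[Proposition 2.4]{KW22b}.

We avoid all of this by keeping one boundary point $Q$ and one normal $n$. Let $h$ be the renewal function of $n\cdot Z$, viewed as a function on the tangent half-space at $Q$. At scale $r$, the boundary of $D$ lies within $O(r^2)$ of the tangent plane. Subadditivity then shows that the expected value of $h\1_D$ at the exit from $D\cap B(x,r)$ changes by a factor $1+O(r^\theta)$, with $\theta>0$, when $r$ is doubled. The product of these factors converges, and this gives the upper and the lower decay rate together. The remaining steps are also shorter. The upper bound uses one stopping time, with no case distinction. One jump lemma handles both the boundary and the interior part of the lower bound. Continuity of $p_D$ is obtained without H\"older estimates for harmonic functions.

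Several ideas are borrowed. The use of renewal functions comes from \cite{KSV12,BGR15}, and the way ${\bf(K_\eta)}$ enters comes from \cite{GKK20}. Comparison with half-space solutions across scales is a familiar method in boundary regularity; for inhomogeneous kernels comparable to that of the fractional Laplacian, see \cite{RW24,SW25}. Renewal functions are used in a related way for random walks with moving boundaries in \cite{DSW18}. The reduction of heat kernel bounds to exit times follows the plan of \cite{CKS10,BGR10,CKSV20}, and the chain of coordinate jumps is that of \cite{CHZ25,KW22b}. Apart from general Markov process theory, we quote only the free estimate \eqref{e:hk}, the L\'evy system \eqref{e:LS}, and the one-dimensional facts (V1)--(V3) below. No result of \cite{KW22b} is used.

\medskip
Section \ref{s:exit} contains the key estimate on mean exit times, Theorem \ref{t:exit}. Theorem \ref{t:upper} is proved in Section \ref{s:upper}, and the two parts of Theorem \ref{t:lower} in Sections \ref{s:lower} and \ref{s:large}.

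\medskip
{\bf Notations.} We put $\Phi:=\sqrt\phi$. The letters $c,c_1,c_2,\dots$ stand for positive constants, and $c$ may change from line to line. By $f\asymp g$ we mean $c^{-1}g\le f\le cg$. The semigroups of $X$ and $X^D$ are $P_t$ and $P_t^D$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product.

\section{Test functions for $Z$ and exit times for $X$}\label{s:exit}

Direct integration of {\bf(WS)} gives, for $r>0$, $b>\ua$ and $0\le\beta<\la/2$,
\begin{equation}\label{e:int}
\int_0^rs^b\nu(s)ds\le\frac{c\,r^b}{\phi(r)},\qquad
\int_r^\infty\nu(s)ds\asymp\frac1{\phi(r)},\qquad
\int_r^\infty s^\beta\Phi(s)\nu(s)ds\le\frac{c\,r^\beta}{\Phi(r)} .
\end{equation}
Let $\cC$ be the class of functions $f\in C^2(\Rd)$ with $0\le f(z)\le c_f(1+\Phi(|z|))$ for some constant $c_f$. On $\cC$, the generator of $Z$ is
\[
\cL_Zf(z):=\sum_{i=1}^d\int_0^\infty\big(f(z+se_i)+f(z-se_i)-2f(z)\big)\nu(s)ds .
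\]

\subsection{Test functions for $Z$}

Let $Y$ be a symmetric pure jump L\'evy process on $\R$, started at $0$, with a L\'evy density $\mu$ of infinite mass. Such a process has absolutely continuous transition probabilities. Let $V$ be the renewal function of its ascending ladder height process, normalized as in \cite{BGR15}. We use three classical facts; see \cite[Theorem 2]{Si80} and \cite[Section 2.2, Proposition 2.4]{BGR15}.
\begin{itemize}
\item[(V1)] $V$ vanishes on $(-\infty,0]$ and is non-decreasing and subadditive. In particular, $|V(a)-V(b)|\le V(|a-b|)$ for all $a,b\in\R$.
\item[(V2)] $V$ is harmonic on $(0,\infty)$. That is, $V(a)=\E V(a+Y_{\sigma_b})$ for $0<b<a$, where $\sigma_b$ is the exit time of $Y$ from $(-b,b)$.
\item[(V3)] $V(r)^{-2}\asymp\int_\R(1\wedge s^2/r^2)\mu(s)ds$ for $r>0$, with absolute constants.
\end{itemize}
For a unit vector $n$, the process $Y=n\cdot Z$ has the L\'evy density
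\[
\nu_n(s)=\sum_{i:\,n^i\ne0}\frac1{|s|\,\phi(|s|/|n^i|)} .
\]
Every term is at most $\nu(s)$, and some $|n^i|$ is at least $d^{-1/2}$. Hence $\nu_n\asymp\nu$. By (V3) and \eqref{e:int}, the renewal function $V_n$ of $n\cdot Z$ satisfies
\begin{equation}\label{e:V}
V_n(r)\asymp\Phi(r)\qquad\text{for }r>0,\text{ uniformly in }n.
\end{equation}

\begin{lemma}\label{l:test}
For every unit vector $n$ and every $\eps>0$ there is $f\in\cC$ such that $\cL_Zf=0$ on $\{z:z\cdot n>-\eps\}$ and, with $c$ independent of $n$ and $\eps$,
\[
0\le f(z)-V_n(z\cdot n)\le c\,\Phi(\eps),\qquad |f(z)-f(z')|\le c\,\Phi(|z-z'|)\qquad\text{for }z,z'\in\Rd.
\]
\end{lemma}

\begin{proof}
Take a smooth probability density $\rho$ supported in $[\eps,2\eps]$. Set $W(a):=\int V_n(a+u)\rho(u)du$ and $f(z):=W(z\cdot n)$. The two inequalities follow from (V1) and \eqref{e:V}.

A change of variables gives $\cL_Zf(z)=\cA W(z\cdot n)$, where
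\[
\cA W(a):=\int_0^\infty\big(W(a+s)+W(a-s)-2W(a)\big)\nu_n(s)ds
\]
is continuous in $a$. Let $a>-\eps$ and $0<b<a+\eps$. By (V2) and Fubini's theorem, $W(a)=\E W(a+Y_{\sigma_b})$. Dynkin's formula for the L\'evy process $Y$ extends to $W$ by the cut-off used in Lemma \ref{l:dynkin} below. It yields $\E\int_0^{\sigma_b}\cA W(a+Y_s)ds=0$. Dividing by $\E\sigma_b$ and letting $b\downarrow0$, we get $\cA W(a)=0$.
\end{proof}

\subsection{Estimates on exit times for $X$}

The process $X$ has the following L\'evy system; see \cite[Appendix A]{CK08} and \cite[Section 2.1]{KW22a}. If $S$ is a stopping time and $H\ge0$ is a Borel function vanishing on the diagonal, then
\begin{equation}\label{e:LS}
\E_z\sum_{t\le S}H(X_{t-},X_t)=\E_z\int_0^S\sum_{i=1}^d\int_\R H(X_t,X_t+se_i)J(X_t,X_t+se_i)\,ds\,dt .
\end{equation}

\begin{lemma}\label{l:jump}
Let $U\subset B(x,r)$ be open and $z\in U$. Then $\E_z\tau_U\le c\,\phi(r)$. Moreover, for every Borel function $F\ge0$, stopping time $S\le\tau_U$, $t\in(0,\infty]$ and $v\in\{\pm e_1,\dots,\pm e_d\}$,
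\begin{align}
\E_z\big[F(X_S);|X_S-x|\ge2r\big]&\le\kappa_0\,\E_z[S]\,\sup_{u\in U}\sum_{i=1}^d\int_{|s|\ge r}F(u+se_i)\nu(s)ds,\label{e:out}\\
\E_z\big[F(X_{\tau_U});\tau_U\le t\big]&\ge\kappa_0^{-1}\,\E_z[\tau_U\wedge t]\,\inf_{u\in U}\int_{2r}^\infty F(u+sv)\nu(s)ds.\label{e:in}
\end{align}
\end{lemma}

\begin{proof}
If $|X_S-x|\ge2r$, then $X$ makes a jump of size at least $r$ at time $S$. On the other hand, a jump of size at least $2r$ from a point of $U$ always leaves $U$. So \eqref{e:out} and \eqref{e:in}, for finite $t$, follow from \eqref{e:LS}. Taking $F=1$ in \eqref{e:in} and letting $t\to\infty$ gives $\E_z\tau_U\le c\,\phi(r)$. The case $t=\infty$ follows by monotone convergence.
\end{proof}

For $f\in\cC$, let $\cL_\eps f(z):=\sum_i\int_{|s|>\eps}(f(z+se_i)-f(z))J(z,z+se_i)ds$. We have $|\kappa(z,z+h)-\kappa(z,z)|\le c(1\wedge|h|^\eta)$ and $1+\eta>\ua$. Therefore, as $\eps\downarrow0$, $\cL_\eps f$ converges locally uniformly to
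\begin{equation}\label{e:L}
\cL f(z):=\kappa(z,z)\cL_Zf(z)+\sum_{i=1}^d\int_\R\big(f(z+se_i)-f(z)\big)\big(\kappa(z,z+se_i)-\kappa(z,z)\big)\nu(s)ds .
\end{equation}

\begin{lemma}\label{l:dynkin}
Let $f\in\cC$, let $U$ be bounded and open, and let $S\le\tau_U$ be a stopping time. Then
\[
\E_zf(X_S)-f(z)=\E_z\int_0^S\cL f(X_t)dt\qquad\text{for }z\in U.
\]
\end{lemma}

\begin{proof}
First let $f$ have compact support. For $\eps<1$ the functions $\cL_\eps f-\cL_1f$ are supported in a fixed compact set, and $\cL_1$ is bounded on $L^2$ and on $L^\infty$. So $\cL f$ is bounded and $\cL_\eps f\to\cL f$ in $L^2$. The symmetry of $J$ now gives $\langle\cL f,g\rangle=-\cE(f,g)$ for $g\in\cF$. Thus $f$ lies in the domain of the $L^2$-generator, and $P_tf-f=\int_0^tP_s\cL f\,ds$ almost everywhere. Both sides are continuous, because $P_s$ is strong Feller. Hence the identity holds everywhere, and $f(X_t)-\int_0^t\cL f(X_s)ds$ is a $\Pp_z$-martingale. Since $\E_zS<\infty$, optional stopping gives the formula.

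For general $f$, take smooth compactly supported functions $0\le\chi_N\uparrow1$ with $\chi_N=1$ on $B(0,N)$. By \eqref{e:int}, $\cL(\chi_Nf)\to\cL f$ uniformly on $U$. Apply the formula to $\chi_Nf$ and let $N\to\infty$.
\end{proof}

The next lemma is proved by the standard bump function argument, as in \cite[Lemma 2.1]{BGR15}.

\begin{lemma}\label{l:bump}
There is $C_0\ge1$ such that, for all $x\in\Rd$, $r\in(0,1]$ and stopping times $S$,
\[
\Pp_x(\tau_{B(x,r)}\le S)\le C_0\,\E_x[S]/\phi(r).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C^2_c(B(0,1))$ with $0\le\chi\le1=\chi(0)$, and put $f:=\chi((\cdot-x)/r)$. Split the integrals in \eqref{e:L} at $|s|=r$. Then \eqref{e:int} with $b=2$ and $b=1+\eta$ gives $|\cL f|\le C_0/\phi(r)$. By Lemma \ref{l:dynkin}, the probability in question is at most $1-\E_xf(X_{S\wedge\tau_{B(x,r)}})\le C_0\E_x[S]/\phi(r)$.
\end{proof}

We record what is needed from the geometry of $D$. Let $x\in D$, let $Q\in\partial D$ be a nearest boundary point, and let $n$ be as in \eqref{e:balls}. The ball $B(x,\delta_D(x))$ is tangent at $Q$ to the exterior ball, so $x=Q+\delta_D(x)n$. Expanding the squares in \eqref{e:balls} gives
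\begin{equation}\label{e:flat}
(z-Q)\cdot n\ge-\frac{|z-Q|^2}{2R}\quad\text{for }z\in D,\qquad (z-Q)\cdot n\le\frac{|z-Q|^2}{2R}\quad\text{for }z\notin D.
\end{equation}
Choose $v_x\in\{\pm e_1,\dots,\pm e_d\}$ with $v_x\cdot n\ge d^{-1/2}$, and let $K:=4\sqrt d$. Then
\begin{equation}\label{e:inward}
B(x+av_x,a/K)\subset D\qquad\text{for }0<a\le R/K.
\end{equation}
This is clear if $\delta_D(x)>R/2$. Otherwise it follows from
\[
|x+av_x-(Q+Rn)|^2\le R^2-4aR/K+a^2\le(R-a/K)^2 .
\]

\begin{theorem}\label{t:exit}
There is $r_0\in(0,1)$ such that
\[
\E_x\tau_{D\cap B(x,r)}\asymp\Phi(r)\,\Phi(r\wedge\delta_D(x))\qquad\text{for }x\in D,\ 0<r\le r_0.
\]
\end{theorem}

\begin{proof}
Write $\delta:=\delta_D(x)$, $U_r:=D\cap B(x,r)$ and $\tau_r:=\tau_{U_r}$. If $r\le\delta\wedge1$, then $U_r=B(x,r)$, and $\E_x\tau_r\asymp\phi(r)$ by Lemmas \ref{l:jump} and \ref{l:bump}. So let $\delta\le r\le r_1:=R/(3K^2)$.

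Translate so that $Q=0$ and $x=\delta n$. Then $U_r\subset B(0,2r)$. Put $\theta:=\la/4$ and
\[
h(z):=V_n(z\cdot n),\qquad m_r(z):=\E_z\big[h(X_{\tau_r});X_{\tau_r}\in D\big].
\]
Note that $m_r=h\1_D$ outside $U_r$.

We shall use the following bound twice. Let $g(s)=s^\beta\Phi(s)$ with $\beta\in\{0,\theta\}$, let $z\in U_r$, and let $G$ be a Borel set. We have $|y|\le3r$ for $y\in B(x,2r)$, and $|u+se_i|\le3|s|$ for $u\in U_r$ and $|s|\ge r$. Hence \eqref{e:out} and \eqref{e:int} give
\begin{equation}\label{e:tail}
\E_z\big[g(|X_{\tau_r}|);X_{\tau_r}\in G\big]\le c\,g(r)\Big(\Pp_z(X_{\tau_r}\in G)+\frac{\E_z\tau_r}{\phi(r)}\Big).
\end{equation}

\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{e:step1}
|m_r(z)-h(z)|\le c\,r^\theta\Phi(r)\qquad\text{for }z\in D.
\end{equation}
Only $z\in U_r$ needs attention. Take $f$ from Lemma \ref{l:test} with $\eps=2r^2/R$. By \eqref{e:flat}, $\cL_Zf=0$ on $U_r$. So \eqref{e:L} gives
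\[
|\cL f|\le c\int_0^\infty\Phi(s)(1\wedge s^\eta)\nu(s)ds\le c\qquad\text{on }U_r.
\]
The integral is finite by \eqref{e:int} and because $\Phi(s)\nu(s)\le cs^{-1-\ua/2}$ for $s\le1$, with $\eta>\ua/2$. Lemmas \ref{l:test}--\ref{l:dynkin} and {\bf(WS)} now yield
\[
|\E_zh(X_{\tau_r})-h(z)|\le c\,\Phi(r^2)+c\,\phi(r)\le c\,r^\theta\Phi(r).
\]
It remains to discard the event $\{X_{\tau_r}\notin D\}$. For $y\notin D$, \eqref{e:flat} and {\bf(WS)} give
\[
h(y)\le c\,\Phi(|y|\wedge|y|^2)\le c\,|y|^\theta\Phi(|y|).
\]
Thus $\E_z[h(X_{\tau_r});X_{\tau_r}\notin D]\le c\,r^\theta\Phi(r)$ by \eqref{e:tail} and Lemma \ref{l:jump}. This proves \eqref{e:step1}.

\smallskip
\emph{Step 2. We show that}
\begin{equation}\label{e:step2}
\Phi(r)\,\Pp_x(X_{\tau_r}\in D)\le C_0\,\frac{\E_x\tau_r}{\Phi(r)}\asymp m_r(x).
\end{equation}
If $X_{\tau_r}\in D$, then $\tau_{B(x,r)}\le\tau_r$, so the inequality follows from Lemma \ref{l:bump}. Together with \eqref{e:tail} for $\beta=0$ and $G=D$, it gives $m_r(x)\le c\,\E_x\tau_r/\Phi(r)$.

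Conversely, let $u\in U_r$ and $s\in[2Kr,3Kr]$. Then $u+sv_x\in D$ by \eqref{e:inward}, and $(u+sv_x)\cdot n\ge sd^{-1/2}-r\ge r$. So $h(u+sv_x)\ge c\,\Phi(r)$. Now \eqref{e:in} with $F=h\1_D$ and $t=\infty$ gives $m_r(x)\ge c\,\E_x\tau_r/\Phi(r)$.

\smallskip
\emph{Step 3. Doubling the radius.} Let $\delta\le r\le r_1/2$. By the strong Markov property at $\tau_r$,
\[
m_{2r}(x)-m_r(x)=\E_x\big[(m_{2r}-h)(X_{\tau_r});X_{\tau_r}\in D\big].
\]
Applying \eqref{e:step1} at scale $2r$ and then \eqref{e:step2}, we obtain
\begin{equation}\label{e:double}
|m_{2r}(x)-m_r(x)|\le c\,r^\theta\Phi(r)\,\Pp_x(X_{\tau_r}\in D)\le c_1r^\theta m_r(x).
\end{equation}
Choose $r_0\le r_1/2$ with $c_1r_0^\theta\le1/2$. The sum of $(2^j\delta)^\theta$ over all $j\ge0$ with $2^j\delta\le r_0$ is at most $(1-2^{-\theta})^{-1}$. Iterating \eqref{e:double} therefore gives $m_r(x)\asymp m_\delta(x)$ for all $r=2^j\delta\le2r_0$. By \eqref{e:step2}, for these $r$,
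\[
\frac{\E_x\tau_r}{\Phi(r)}\asymp\frac{\E_x\tau_\delta}{\Phi(\delta)}\asymp\Phi(\delta).
\]
Since $\tau_r$ is monotone in $r$, the estimate extends to all $r\in[\delta,r_0]$.
\end{proof}

\section{Continuity of the Dirichlet heat kernel and the upper bound}\label{s:upper}

\subsection{Continuity}

\begin{proposition}\label{p:cont}
The process $X^D$ has a transition density $p_D\le p$ that is continuous on $(0,\infty)\times D\times D$, is symmetric, and satisfies the Chapman--Kolmogorov equation at every point.
\end{proposition}

\begin{proof}
Let $q_t(x,\cdot)\le p(t,x,\cdot)$ be a density of $X_t^D$ under $\Pp_x$, jointly measurable in the two space variables. For $|f|\le1$ and $0<\eps<t$, the Markov property gives $|P^D_tf(x)-P_\eps P^D_{t-\eps}f(x)|\le\Pp_x(\tau_D\le\eps)$. Hence
\[
\|q_t(x,\cdot)-q_t(x',\cdot)\|_1\le\|p(\eps,x,\cdot)-p(\eps,x',\cdot)\|_1+\Pp_x(\tau_D\le\eps)+\Pp_{x'}(\tau_D\le\eps).
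\]
Let $x'\to x\in D$ and then $\eps\to0$, using Scheff\'e's lemma and Lemma \ref{l:bump}. We find that $x\mapsto q_t(x,\cdot)$ is continuous from $D$ into $L^1$. Since $q_t$ is bounded, it is also continuous into $L^2$.

The semigroup $P^D_t$ is symmetric and strongly continuous on $L^2(D)$. Consequently
\[
p_D(t,x,y):=\langle q_{t/2}(x,\cdot),q_{t/2}(y,\cdot)\rangle=\langle q_s(x,\cdot),P^D_{t-2s}q_s(y,\cdot)\rangle\qquad(0<s<t/2)
\]
is symmetric, jointly continuous and at most $p(t,x,y)$. For each $x$ it equals $q_t(x,y)$ for almost every $y$. The Chapman--Kolmogorov equation thus holds for almost every $y$, and for all $y$ by continuity.
\end{proof}

\subsection{The upper bound}

For $r>0$ define
\[
k_r(s):=\phi(r)\,\nu(r+|s|)\quad(s\in\R),\qquad w_r(z):=\prod_{i=1}^dk_r(z^i)\quad(z\in\Rd).
\]
Then $w_r\le w_r(0)=r^{-d}$. By \eqref{e:hk} and {\bf(WS)}, for each $M\ge1$,
\begin{equation}\label{e:w}
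p(t,x,y)\asymp w_r(x'-y')\quad\text{if}\quad M^{-1}\le t/\phi(r)\le M\ \text{ and }\ |x-x'|+|y-y'|\le Mr,
\end{equation}
with constants depending on $M$.

For $a,s\in\R$, one of $|s|$ and $|a+s|$ is at least $|a|/2$. Hence
\[
k_r(a+s)k_r(s)\le c\,k_r(a)\big(k_r(a+s)+k_r(s)\big).
\]
Moreover, $\int_\R k_r\le c$, and $\nu(s)\le c\,k_r(s)/\phi(r)$ for $|s|\ge r$. It follows that
\begin{equation}\label{e:conv}
\int_{|s|\ge r}w_r(z+se_i)\nu(s)ds\le c\,\frac{w_r(z)}{\phi(r)}\qquad\text{for }z\in\Rd,\ 1\le i\le d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Constants here may depend on $T$. Let $t\le T$ and $r:=\phi^{-1}(t)\wedge r_0$, so that $t\asymp\phi(r)$. Put $U:=D\cap B(x,r)$ and $S:=\tau_U\wedge(t/2)$. By Markov's inequality and Lemma \ref{l:bump},
\[
\Pp_x(S<\tau_D)\le\Pp_x(\tau_U>t/2)+\Pp_x(\tau_{B(x,r)}\le\tau_U)\le c\,\E_x\tau_U/\phi(r).
\]
Since $t-S\in[t/2,t]$, the strong Markov property and \eqref{e:w} give, for almost every $y\in D$,
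\begin{align*}
p_D(t,x,y)&=\E_x\big[p_D(t-S,X_S,y);S<\tau_D\big]\\
&\le c\,w_r(x-y)\,\Pp_x(S<\tau_D)+c\,\E_x\big[w_r(X_S-y);|X_S-x|\ge2r\big]\\
&\le c\,w_r(x-y)\,\E_x\tau_U/\phi(r).
\end{align*}
The last line uses \eqref{e:out}, \eqref{e:conv}, and $w_r(u-y)\asymp w_r(x-y)$ for $u\in U$. By Theorem \ref{t:exit}, $\E_x\tau_U/\phi(r)\asymp\Psi(t,x)$. So $p_D(t,x,y)\le c\,\Psi(t,x)p(t,x,y)$, and by continuity this holds for every $y\in D$. Finally, by symmetry,
\[
p_D(t,x,y)=\int_Dp_D(t/2,x,z)\,p_D(t/2,y,z)\,dz\le c\,\Psi(t,x)\Psi(t,y)\,p(t,x,y).\qedhere
\]
\end{proof}

\section{The Dirichlet lower bound}\label{s:lower}

Set $t_r:=\phi(r)/(2C_0)$. By Lemma \ref{l:bump},
\begin{equation}\label{e:stay}
\Pp_z(\tau_{B(z,r)}>t_r)\ge1/2\qquad\text{for }z\in\Rd,\ r\le1.
\end{equation}

\subsection{Two preliminary lower bounds}

The first bound rests on an elementary comparison of $p$ with $p_D$, in the spirit of \cite{GHL10}.

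\begin{lemma}\label{l:near}
For every $M\ge1$ there are $A=A(M)\ge1$ and $c=c(M)>0$ such that $p_D(2t_r,x,y)\ge c\,r^{-d}$ whenever $Ar\le1$, $\delta_D(x)\wedge\delta_D(y)\ge Ar$ and $|x-y|\le Mr$.
\end{lemma}

\begin{proof}
Let $t:=t_r$, and extend $p_D$ by zero outside $D\times D$. Then
\begin{align*}
(p-p_D)(2t,x,y)&=\int(p-p_D)(t,x,z)\,p(t,z,y)dz+\int p_D(t,x,z)\,(p-p_D)(t,z,y)dz\\
&\le c\,r^{-d}\big(\Pp_x(\tau_D\le t)+\Pp_y(\tau_D\le t)\big).
\end{align*}
By Lemma \ref{l:bump} and {\bf(WS)}, this is at most $c\,r^{-d}\phi(r)/\phi(Ar)\le c_1A^{-\la}r^{-d}$, with $c_1$ independent of $A$. By \eqref{e:w}, $p(2t,x,y)\ge c_2(M)r^{-d}$. Choose $A$ with $c_1A^{-\la}\le c_2(M)/2$.
\end{proof}

In the second bound the starting point may be arbitrarily close to $\partial D$.

\begin{lemma}\label{l:one}
Let $r\le r_0$, $z\in D$, $a\ge0$ and $v\in\{\pm e_1,\dots,\pm e_d\}$. If $B(z+av,5r)\subset D$, then
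\[
\Pp_z\big(X^D_{t_r}\in B(z+av,5r)\big)\ge c\,\Psi(t_r,z)\,r\,k_r(a).
\]
\end{lemma}

\begin{proof}
Let $t:=t_r$ and $U:=D\cap B(z,r)$. By the Markov property at time $t$ and Lemma \ref{l:jump},
\[
\E_z\tau_U\le\E_z[\tau_U\wedge t]+c\,\phi(r)\,\Pp_z(\tau_U>t)\le c\,\E_z[\tau_U\wedge t].
\]
Hence $\E_z[\tau_U\wedge t]\ge c\,\phi(r)\Psi(t,z)$ by Theorem \ref{t:exit}. If $u\in U$ and $s\in[a+2r,a+3r]$, then $u+sv\in B(z+av,4r)$. So \eqref{e:in} gives
\[
\Pp_z\big(\tau_U\le t,\ X_{\tau_U}\in B(z+av,4r)\big)\ge c\,\phi(r)\Psi(t,z)\,r\,\nu(a+3r)\ge c\,\Psi(t,z)\,r\,k_r(a).
\]
On this event $\tau_U<\tau_D$. By \eqref{e:stay} and the strong Markov property, with conditional probability at least $1/2$ the process then stays in $B(X_{\tau_U},r)\subset B(z+av,5r)$ for a further time $t$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:lower}(1)]
Constants here may depend on $\gamma$. Let $\ell:=5(d+1)$, and take $A=A(2\ell)$ from Lemma \ref{l:near}. Put $a:=K(A+\ell)r/\gamma$, where $r>0$ is so small that $r\le r_0$ and $a\le R/K$. In particular $Ar\le1$.

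Given $x,y\in D$, let $x':=x+av_x$ and $y':=y+av_y$. By \eqref{e:inward}, both points are at distance at least $(A+\ell)r/\gamma$ from $D^c$. So ${\bf(D_\gamma)}$ provides a chain $x'=\xi_0,\xi_1,\dots,\xi_d=y'$ with $B(\xi_j,(A+\ell)r)\subset D$ for $0\le j\le d$. On each of the balls
\[
B_j:=B(\xi_j,5(j+1)r),\qquad 0\le j\le d,
\]
we have $\delta_D\ge Ar$, and hence $\Psi(t_r,\cdot)=1$.

Since $rk_r(a)\ge c$, Lemma \ref{l:one} gives
\[
\Pp_x(X^D_{t_r}\in B_0)\ge c\,\Psi(t_r,x),\qquad\Pp_y(X^D_{t_r}\in B_d)\ge c\,\Psi(t_r,y).
\]
For $1\le j\le d$ and $z\in B_{j-1}$ we have $B(z+\xi_j-\xi_{j-1},5r)\subset B_j$. The same lemma gives
\[
\Pp_z(X^D_{t_r}\in B_j)\ge c\,r\,k_r\big((x'-y')^{i_j}\big).
\]
By the Markov property, $\Pp_x(X^D_{(d+1)t_r}\in B_d)\ge c\,\Psi(t_r,x)\,r^dw_r(x'-y')$. Let $t:=(d+4)t_r$. The Chapman--Kolmogorov equation, symmetry, Lemma \ref{l:near} and \eqref{e:w} yield
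\begin{align*}
p_D(t,x,y)&\ge\Pp_x\big(X^D_{(d+1)t_r}\in B_d\big)\,\Big(\inf_{z,z'\in B_d}p_D(2t_r,z,z')\Big)\,\Pp_y\big(X^D_{t_r}\in B_d\big)\\
&\ge c\,\Psi(t_r,x)\Psi(t_r,y)\,w_r(x'-y')\ge c\,\Psi(t,x)\Psi(t,y)\,p(t,x,y).
\end{align*}
As $r$ varies, this proves \eqref{e:lower} for some $T=T_0(\gamma)>0$.

It remains to show that if \eqref{e:lower} holds for $T$, then it holds for $2T$. Let $t\in(T,2T]$ and $B:=B(y+bv_y,b/(2K))$ with $b:=R/K$. For $z\in B$ we have $|z-y|\le1$, and $\delta_D(z)\ge b/(2K)$ by \eqref{e:inward}. Hence, by \eqref{e:w} with $r=1$ and with constants depending on $T$,
\[
\Psi(t/2,z)\asymp1,\qquad p(t/2,z,y)\asymp1,\qquad p(t/2,x,z)\asymp p(t,x,y).
\]
Therefore
\[
p_D(t,x,y)\ge\int_Bp_D(t/2,x,z)\,p_D(t/2,z,y)\,dz\ge c\,\Psi(t,x)\Psi(t,y)\,p(t,x,y).\qedhere
\]
\end{proof}

\section{Estimates for large time}\label{s:large}

We finish with the usual ground state argument, as in \cite{CKS10}.

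\begin{proof}[Proof of Theorem \ref{t:lower}(2)]
Constants here may depend on $\gamma$ and $\diam D$. Write $\lambda:=\lambda^D$ and $g:=\Phi(\delta_D)$. Since $D$ is bounded and contains a ball of radius $R$, we have $\|g\|_2\asymp1$. By Theorems \ref{t:upper} and \ref{t:lower}(1) and \eqref{e:hk}, for each $T>0$,
\begin{equation}\label{e:rank}
p_D(T,x,y)\asymp g(x)g(y)\qquad\text{for }x,y\in D,
\end{equation}
with constants depending on $T$.

The operator $P^D_1$ is Hilbert--Schmidt and has a positive kernel. So its largest eigenvalue $e^{-\lambda}$ has an eigenfunction $f\ge0$ with $\|f\|_2=1$. We take the bounded version $f=e^\lambda P^D_1f$, for which $P^D_tf=e^{-\lambda t}f$ everywhere on $D$ and for all $t>0$.

By \eqref{e:rank} with $T=1$, we have $f\asymp e^\lambda\langle f,g\rangle\,g$. Taking $L^2$ norms gives $e^\lambda\langle f,g\rangle\asymp1$, and hence $f\asymp g$. It follows that $\langle f,g\rangle\asymp1$, and so $\lambda\le c$. Next, by Lemma \ref{l:jump},
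\[
f(x)\int_0^\infty e^{-\lambda t}dt=\int_0^\infty P^D_tf(x)\,dt\le\|f\|_\infty\,\E_x\tau_D\le c\,\|f\|_\infty\,\phi(\diam D).
\]
Taking the supremum over $x$ gives $\lambda\ge c>0$.

Now fix $T>0$. We may rewrite \eqref{e:rank} as $p_D(T,\cdot,y)\asymp e^{-\lambda T}f(y)f$. Applying the positivity preserving operator $P^D_{t-T}$, we obtain for all $t\ge T$
\[
p_D(t,x,y)\asymp e^{-\lambda t}f(x)f(y)\asymp e^{-\lambda t}g(x)g(y),
\]
with constants independent of $t$.
\end{proof}

\begin{thebibliography}{CKSV20}

\bibitem[BC10]{BC10} R.~F. Bass and Z.-Q. Chen. Regularity of harmonic functions for a class of singular stable-like processes. \emph{Math. Z.} 266 (2010), 489--503.

\bibitem[BGR10]{BGR10} K. Bogdan, T. Grzywny and M. Ryznar. Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.} 38 (2010), 1901--1923.

\bibitem[BGR15]{BGR15} K. Bogdan, T. Grzywny and M. Ryznar. Barriers, exit time and survival probability for unimodal L\'evy processes. \emph{Probab. Theory Related Fields} 162 (2015), 155--198. arXiv:1307.0270.

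\bibitem[CHZ25]{CHZ25} Z.-Q. Chen, E. Hu and G. Zhao. Dirichlet heat kernel estimates for rectilinear stable processes. \emph{J. Funct. Anal.} 288 (2025), 110812.

\bibitem[CK08]{CK08} Z.-Q. Chen and T. Kumagai. Heat kernel estimates for jump processes of mixed types on metric measure spaces. \emph{Probab. Theory Related Fields} 140 (2008), 277--317.

\bibitem[CKS10]{CKS10} Z.-Q. Chen, P. Kim and R. Song. Heat kernel estimates for the Dirichlet fractional Laplacian. \emph{J. Eur. Math. Soc.} 12 (2010), 1307--1329.

\bibitem[CKSV20]{CKSV20} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek. Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. \emph{J. Math. Pures Appl.} 143 (2020), 208--256.

\bibitem[DSW18]{DSW18} D. Denisov, A. Sakhanenko and V. Wachtel. First-passage times over moving boundaries for asymptotically stable walks. arXiv:1801.04136.

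\bibitem[GHL10]{GHL10} A. Grigor'yan, J. Hu and K.-S. Lau. Comparison inequalities for heat semigroups and heat kernels on metric measure spaces. \emph{J. Funct. Anal.} 259 (2010), 2613--2641.

\bibitem[GKK20]{GKK20} T. Grzywny, K.-Y. Kim and P. Kim. Estimates of Dirichlet heat kernel for symmetric Markov processes. \emph{Stochastic Process. Appl.} 130 (2020), 431--470.

\bibitem[KKK22]{KKK22} M. Kassmann, K.-Y. Kim and T. Kumagai. Heat kernel bounds for nonlocal operators with singular kernels. \emph{J. Math. Pures Appl.} 164 (2022), 1--26.

\bibitem[KSV12]{KSV12} P. Kim, R. Song and Z. Vondra\v{c}ek. Two-sided Green function estimates for killed subordinate Brownian motions. \emph{Proc. Lond. Math. Soc.} 104 (2012), 927--958.

\bibitem[KW22a]{KW22a} K.-Y. Kim and L. Wang. Heat kernel bounds for a large class of Markov process with singular jump. \emph{Stochastic Process. Appl.} 145 (2022), 165--203. arXiv:2006.14111.

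\bibitem[KW22b]{KW22b} K.-Y. Kim and L. Wang. Dirichlet heat kernel estimates for a large class of anisotropic Markov processes. arXiv:2210.11225.

\bibitem[RW24]{RW24} X. Ros-Oton and M. Weidner. Optimal regularity for nonlocal elliptic equations and free boundary problems. arXiv:2403.07793.

\bibitem[Si80]{Si80} M.~L. Silverstein. Classification of coharmonic and coinvariant functions for a L\'evy process. \emph{Ann. Probab.} 8 (1980), 539--575.

\bibitem[SW25]{SW25} P. Svinger and M. Weidner. Dirichlet heat kernel estimates for parabolic nonlocal equations. arXiv:2512.01919.

\end{thebibliography}

\end{document}
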